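\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{The Asymptotic Number of Solutions to the\\ Generalized Scattering Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering equations of Cachazo, Early, Guevara and Mizera are the likelihood equations on the moduli space of $n$ points in linearly general position in $\PP^{k-1}$. Their number of solutions is the absolute value of the Euler characteristic of that space. It equals $(n-3)!$ for $k=2$, and only a few values are known for $k\ge3$. We determine its growth, up to a subexponential factor, for every fixed $k\ge 3$. Its $n$th root is asymptotic to $n^{(k-1)^2}/((k-1)!)^k$. It follows that regular soft limits produce only an exponentially small fraction of the solutions.
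\end{abstract}

\section{Introduction}

Let $X(k,n)$ be the space of $n$ labeled points in $\PP^{k-1}$, any $k$ of which are linearly independent, modulo projective transformations. We write $d=k-1$ throughout. Move $k+1$ of the points to the unit vectors and to $(1,\ldots,1)$, and scale the first coordinate of each remaining point to $1$. This identifies $X(k,n)$ with the open subset of $\C^{d(n-k-1)}$ on which all maximal minors $\Delta_a$ of a $k\times n$ matrix are nonzero. The \emph{generalized scattering equations} \cite{CEGM} are the critical equations of the function
\begin{equation}\label{potential}
\sum_{a} u_a\log\Delta_a .
\end{equation}
Their number of solutions for generic complex $u_a$ is the \emph{maximum likelihood degree} \cite{CHKS} of $X(k,n)$. We denote it by $\mu(k,n)$. The ML degree of a smooth very affine variety is the absolute value of its Euler characteristic \cite{Huh}, so $\mu(k,n)=|\chi(X(k,n))|$.

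One has $\mu(2,n)=(n-3)!$. The problem of counting the solutions for larger $k$ goes back to \cite{CEGM}. We solve the asymptotic form of this problem. We do not obtain an exact formula.

\begin{thm}\label{main}
Fix $k\ge3$ and let $d=k-1$. As $n\to\infty$,
\begin{equation}\label{mainformula}
\mu(k,n)\quad=\quad\left(\frac{n^{d^2}}{(d!)^k}\right)^{\!n}\cdot\, e^{O(n/\log n)} .
\end{equation}
\end{thm}

For example, for points in the plane we get $\mu(3,n)^{1/n}\sim n^4/8$. The known values are in the middle row of the following table:
$$
\begin{array}{c|rrrrr}
n&5&6&7&8&9\\ \hline
\mu(3,n)&2&26&1272&188112&74570400\\
\mu^{\rm reg}(3,n)&2&26&1092&110292&22609860
\end{array}
$$
The last row counts the solutions obtained by adding one point at a time, each with very small exponents $u_a$, while the earlier points stay in general position. These \emph{regular soft limits} give all solutions when $k=2$, and they give about $30\%$ of them on $X(3,9)$. Theorem~\ref{main} implies that their share on $X(3,n)$ is at most $e^{-4n+o(n)}$. Formula (\ref{mainformula}) fails for $k=2$, where it would predict $n^n$ in place of $(n/e)^n$.

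The upper bound in Theorem~\ref{main} is a B\'ezout number, which we compute in Section~2. We also show there that each normal crossing point of the minors gives rise to a critical point. The lower bound thus requires many configurations in which about $dn$ minors vanish transversally and no others do. Incidence theorems such as that of Pappus are an obstacle here. In Section~3 we show how to avoid them when the vanishing minors form a hypergraph of large girth. Section~4 studies the minors of a random matrix that nearly vanish. In Section~5 we deform the matrix until a well chosen set of them vanishes exactly, and we measure the resulting strata by their volume. This completes the proof. Section~6 draws the consequences for soft limits and Betti numbers.

Earlier work has concentrated on exact values. Cachazo, Umbert and Zhang \cite{CUZ} analyzed the singular soft limits for small $n$, and Sturmfels and Telen \cite{ST} made the connection with likelihood equations. Agostini, Brysiewicz, Fevola, K\"uhne, Sturmfels and Telen \cite{ABF}, with an appendix by Lam, derived $\mu(3,n)$ for $n\le9$ and $\mu(4,8)=5211816$. For large $n$ the available tools were regular soft limits from below and B\'ezout bounds from above. The same two estimates underlie the counts of real configurations by Goodman and Pollack \cite{GP} and by Alon \cite{Alon}. They leave an exponential gap, which Theorem~\ref{main} closes for $\mu(k,n)$.

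\section{Critical Points and Vertices}

From now on $k\ge3$ is fixed and $n$ is large. Implied constants, and constants called $C$ or $c$, are positive and depend only on $k$. We put $M=\binom{n-1}{d}$. This is the number of minors that involve a given column.

\begin{prop}\label{upper}
We have $\,\mu(k,n)\le\bigl((M+dn)^d/d!\bigr)^{n-k-1}$.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_p\in\C^d$ be the free points, where $p=n-k-1$, and let $N$ be the number of minors. The critical points of (\ref{potential}) correspond to the solutions $(x,\lambda)$ of
$$
\lambda_a\Delta_a=u_a\quad\hbox{for all }a,\qquad\quad
\sum_a\lambda_a\frac{\partial\Delta_a}{\partial x_{ij}}=0\quad\hbox{for all }i,j.
$$
Each equation has degree at most one in $\lambda$ and in each $x_i$. By the multihomogeneous B\'ezout theorem on $\PP^N\times(\PP^d)^p$, the number of isolated solutions is at most the coefficient of $\xi^Nh_1^d\cdots h_p^d$ in
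$$
(\xi+h_1+\cdots+h_p)^{dp}\cdot\prod_a\Bigl(\xi+\sum_{i\in a}h_i\Bigr).
$$
Here $h_i=0$ for the fixed points. Set $\xi=1$ and use the coefficientwise inequality $1+h\le e^h$. The product is then dominated by $\prod_i e^{(M+dn)h_i}$, and the claim follows.
\end{proof}

Since $d\ge2$, we have $M+dn=(1+O(1/n))\,n^d/d!$. Hence Proposition~\ref{upper} gives the upper bound in Theorem~\ref{main}.

For the lower bound we consider finite lists of nonzero polynomials $f_l$ on $\C^D$ that include the coordinate functions. The ML degree of such a list is the number of critical points of $\sum u_l\log f_l$ for generic $u$. The next lemma is a form of the specialization argument used in \cite{CHKS}.

\begin{lemma}\label{sublist}
Suppose that a sublist, which still includes the coordinates, has $\nu$ nondegenerate critical points for some choice of exponents. Then the ML degree of the whole list is at least $\nu$.
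\end{lemma}

\begin{proof}
Let the sublist have length $N$. The pairs $(x,u)$ with $x$ critical for $u$ form a vector bundle of rank $N-D$ over an open subset of $\C^D$. This is an irreducible variety of dimension $N$. So, for generic $u\in\C^N$, no critical point is a zero of an omitted polynomial. Nondegenerate critical points survive small changes of $u$, and we may thus assume that our $\nu$ points avoid these zeros. Now give the omitted polynomials the exponent zero, and perturb all exponents to generic values.
\end{proof}

A \emph{vertex} of a list of polynomials $g_l$ on $\C^D$ is a point of $(\C^*)^D$ at which exactly $D$ of them vanish, with linearly independent differentials. We allow the $g_l$ to depend on further variables $q$, and we use a degeneration of the exponents, as in the soft limits of \cite{CUZ,ABF}.

\begin{lemma}\label{vertices}
Let $g_l(x,q)$ be polynomials, and let $q^0$ have no coordinate equal to $0$ or $1$. Suppose that the polynomials $g_l(x,q^0)$ have $\nu$ vertices. Then every list that includes all $x_j$, $q_j$, $1-q_j$ and $g_l$ has ML degree at least $\nu$.
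\end{lemma}

\begin{proof}
Put $\phi_0=\sum u_j\log x_j$ with $u$ generic, and $\phi=\phi_0+\tau\sum_l\log g_l$. First fix $q=q^0$. At a vertex we use the vanishing $g_l$ as local coordinates $z_1,\ldots,z_D$. The critical equations of $\phi$ read
$$
z_j\,\frac{\partial(\phi_0+\tau\phi_1)}{\partial z_j}+\tau\;=\;0\qquad(j=1,\ldots,D),
$$
where $\phi_1$ is holomorphic. Since $u$ is generic, no $\partial\phi_0/\partial z_j$ vanishes at the vertex. The Jacobian of the system is therefore invertible at $z=0$, $\tau=0$. For small $\tau\ne0$ we obtain a nondegenerate solution near the vertex, and the equations force all $z_j\ne0$. Fix such a $\tau$ for all $\nu$ vertices.

The function $\psi(q)=\sum_j\bigl(q^0_j\log q_j+(1-q^0_j)\log(1-q_j)\bigr)$ has a nondegenerate critical point at $q^0$. For $\sigma\neq 0$ the critical equations of $\psi+\sigma\phi$ are $\partial_x\phi=0$ and $\partial_q\psi+\sigma\partial_q\phi=0$. At $\sigma=0$ this system has $\nu$ solutions with an invertible block triangular Jacobian. They persist for small $\sigma$, and Lemma~\ref{sublist} applies.
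\end{proof}

\section{Strata of Large Girth}

We now work with $n$ vectors $x=(x_1,\ldots,x_n)\in(\C^k)^n$, without dividing by the projective group. An \emph{edge} is a $k$-subset $a$ of $\{1,\ldots,n\}$, and the elements of $\{1,\ldots,n\}$ are \emph{nodes}. Let $v_a=d\Delta_a(x)$, a row vector with $n$ blocks of length $k$. For $i\in a$ we denote its $i$th block by $\ell_{a,i}$. This linear form depends only on the vectors $x_j$ with $j\in a\setminus\{i\}$, and $\Delta_a=\ell_{a,i}(x_i)$. The other blocks of $v_a$ are zero.

A \emph{cycle of length $j$} in a set of edges is a cycle of length $2j$ in the bipartite incidence graph of edges and nodes. We fix the parameters
$$
L=\log n,\qquad s=\lceil n/L^2\rceil,\qquad R=\lceil 20\log L\rceil ,
$$
and we call a cycle \emph{short} if its length is at most $R$. Any factor $n^{O(s)}$ is of the form $e^{O(n/L)}$, so it is absorbed by the error term in (\ref{mainformula}).

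For a set $I$ of edges, let $V_I\subset(\PP^d)^n$ be defined by $\Delta_a=0$ for $a\in I$. If $W\subset(\PP^d)^n$ is a subvariety of dimension $r$, then we set
$$
\deg_\alpha W=\int_W h_1^{\alpha_1}\cdots h_n^{\alpha_n}
\qquad\hbox{and}\qquad
\deg W=\sum_{|\alpha|=r}\deg_\alpha W,
$$
where the $h_i$ are the hyperplane classes.

\begin{df}
A \emph{stratum} of codimension $m$ is a pair $(I,W)$, where $|I|=m$ and $W$ is an irreducible component of $V_I$ at whose general point the $v_a$, $a\in I$, are linearly independent. It is \emph{clean} if no $\Delta_b$ with $b\notin I$ vanishes identically on $W$. It is \emph{sparse} if $I$ has no short cycle and no $\ell_{a,i}$ with $i\in a\in I$ vanishes identically on $W$. We write $S^{\rm cl}(n,m)$ and $S^{\rm sp}(n,m)$ for the sum of $\deg W$ over the clean and over the sparse strata of codimension $m$.
\end{df}

\begin{prop}\label{cleanbound}
If $N\ge n+dr+k+1$ then $\,\mu(k,N)\ge n^{-r}S^{\rm cl}(n,dn-r)$.
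\end{prop}

\begin{proof}
There are at most $n^r$ vectors $\alpha$ with $|\alpha|=r$. For one of them, the sum $\nu$ of $\deg_\alpha W$ over the clean strata is at least $n^{-r}S^{\rm cl}(n,dn-r)$. Impose $\alpha_i$ general hyperplane conditions on the $i$th point. By Bertini's theorem they cut each $W$ transversally in $\deg_\alpha W$ points, and these lie in any prescribed dense open subset of $W$. Since $W$ is invariant under the connected group $GL_k$, no coordinate vanishes identically on it. We may therefore assume that, at these points, all coordinates are nonzero, the $v_a$ with $a\in I$ are independent, and no further minor vanishes. Such a point determines $I$, and it lies on only one component of $V_I$. So we have $\nu$ distinct vertices of the list that consists of the minors and the $r$ hyperplane equations.

Take $n$ of the free points of $X(k,N)$ as $x$, and let $q$ be the coordinates of the other free points. There are at least $dr$ of these. Each of the $r$ general hyperplanes can be spanned by its own $d$ of them, and its equation is then a minor. The coordinates of $x$ and $q$, and the functions $1-q_j$, are also minors up to sign. Now apply Lemma~\ref{vertices}.
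\end{proof}

A sparse stratum need not be clean. However, any incidence theorem that holds on it has many hypotheses, and omitting a few equations destroys all such theorems at once.

\begin{prop}\label{cleaning}
If $s\le m\le dn$ then $\,S^{\rm cl}(n,m-s)\ge (kn^k)^{-s}\,S^{\rm sp}(n,m)$.
\end{prop}

\begin{proof}
Let $(I,W)$ be sparse, and let $y\in(\C^k)^n$ represent a general point of $W$. For an edge $b\notin I$, let $\Lambda_b$ be the space of all $\gamma\in\C^I$ such that $\sum\gamma_av_a(y)$ vanishes outside the blocks indexed by $b$. The $v_a(y)$ are independent, so $\dim\Lambda_b\le k^2$.

We claim that the support $Z$ of a nonzero $\gamma\in\Lambda_b$ has at least $L^4$ elements. No node outside $b$ lies in exactly one edge of $Z$, because $\ell_{a,i}(y)\ne0$. If the edges of $Z$ were pairwise disjoint then $Z=\{b\}$, which is impossible. Hence some node $i$ lies in two edges of $Z$. As there are no short cycles, the non-backtracking paths of length at most $R$ from $i$ in the incidence graph of $Z$ have distinct endpoints, and they form a tree. This tree has at least $2d>k$ nodes at depth two. So the branch rooted at one of them contains no node of $b$. In that branch each node leads to a further edge, and each edge leads to $d\ge2$ further nodes, until depth $R$ is reached. Thus $|Z|\ge2^{\lfloor R/2\rfloor-2}\ge L^4$.

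Next we find $T\subset I$ with $|T|=s$ such that no nonzero vector in any $\Lambda_b$ vanishes on $T$. Draw elements of $I$ uniformly and independently, in $k^2$ rounds of $\lfloor s/k^2\rfloor$ draws. Consider the subspace of $\Lambda_b$ that vanishes on all earlier draws. If it is nonzero then, by the claim, the next round fails to lower its dimension with probability at most
$$
\exp\bigl(-\lfloor s/k^2\rfloor\,L^4/(dn)\bigr)\;\le\; e^{-cL^2}.
$$
Since $k^2n^ke^{-cL^2}<1$, some outcome works for all $b$. Enlarge it to size $s$.

The variety $V_{I\setminus T}$ is smooth at $y$. Let $W'\supset W$ be its component through $y$. For $b\notin I$, the conormal space at $y$ of the cone over $W'$ contains no nonzero covector supported on $b$. So this cone projects submersively to $(\C^k)^b$ at $y$, and $\Delta_b$ does not vanish on it. Neither does $\Delta_b$ for $b\in T$, since $v_b(y)$ is not conormal. Hence $(I\setminus T,W')$ is clean.

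Finally, fix a clean stratum $(I',W')$. There are at most $n^{ks}$ possible sets $T$. For each of them, the varieties $W$ that lead to $(I',W')$ are components of $W'\cap V_T$ of codimension $s$ in $W'$. They arise by $s$ successive proper intersections with divisors of class $\sum_{i\in a}h_i$. Each such intersection multiplies the total degree by at most $k$. This gives the asserted inequality.
\end{proof}

\section{Small Minors of a Random Matrix}

We introduce the further parameters
$$
K=L^8,\qquad \eps^2=K/M,\qquad \eta=L^{-4}.
$$
Let $x_1,\ldots,x_n$ be independent and uniformly distributed in the shell
$$
\Sigma\;=\;\{\,w\in\C^k:\ 1\le|w|^2\le1+1/L\,\}.
$$
An edge $a$ is \emph{small} if $|\Delta_a|\le\eps$. It is \emph{good} if it is small and $|\ell_{a,i}|\ge\eta$ for all $i\in a$. To a set $\cN$ of edges we attach the positive semidefinite $kn\times kn$ matrix $Q(\cN)=\sum_{a\in\cN}v_a^*v_a$. Note that $|v_a|\le C$.

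\begin{prop}\label{random}
With probability at least $1/2$ there is a set $\cN$ of good edges such that
\begin{enumerate}
\item $\cN$ has no short cycle, and each node lies in at most $K^2$ edges of $\cN$;
\item $Q(\cN)$ has at least $dn-s$ eigenvalues that are $\ge K(1-2/L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cS\supset\cG$ be the sets of small and of good edges. We first discard a few edges of $\cS$ to obtain part 1, and then we locate the spectrum.

Fix $i\in a$ and write $\ell=\ell_{a,i}$. By unitary invariance, the direction of $\ell$ is uniform and independent of $|\ell|$. The length $|\ell|$ is the product of the distances of the $d$ vectors $x_j$, $j\in a\setminus\{i\}$, from the spans of their predecessors. Each span has complex codimension at least two. Hence $\E\,|\ell|^{-3}\le C$. Now condition either on all $x_j$ with $j\ne i$, or on $x_i$ and $|\ell|$. In both cases $a$ is small with probability $p\bigl(\eps^2/(|\ell|^2|x_i|^2)\bigr)$, where
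\begin{equation}\label{prob}
p(t)=1-\max(1-t,0)^d\qquad\hbox{and}\qquad 0\le d\cdot t-p(t)\le Ct^{3/2}.
\end{equation}
It follows that $a$ is small with probability $O(\eps^2)$, even when $x_i$ is given. It is small but not good with probability $O(\eta\eps^2)$. Since $\binom nk\eps^2=Kn/k$, we have
\begin{equation}\label{counts}
\E\,|\cS|=O(Kn)\qquad\hbox{and}\qquad \E\,|\cS\setminus\cG|=O(Kn/L^4).
\end{equation}

Call a cycle \emph{basic} if it has length two, or if consecutive edges share exactly one node and all other pairs of its edges are disjoint. A shortest cycle in any set of edges is basic. A basic cycle of length $j$ covers at most $dj$ nodes, so there are at most $(Cn^d)^j$ of them. Since $k\ge3$, each of its edges has a node that lies in none of the others. Choose one such node in each edge, and condition on the vectors at all remaining nodes. By (\ref{prob}), all $j$ edges are good with probability at most $(d\eps^2/\eta^2)^j$. The expected number of edges on short basic cycles in $\cG$ is therefore at most
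\begin{equation}\label{cycles}
\sum_{j\le R}j\,(CK/\eta^2)^j\;=\;n^{o(1)}.
\end{equation}

Let $g_i$ be the number of good edges through the node $i$. Two edges that meet only in $i$ are independent when $x_i$ is given. Together with (\ref{counts}) and (\ref{cycles}), this gives $\E\sum_i g_i^2=O(K^2n)$. So the expected number of good edges through nodes with $g_i>K^2$ is $O(n)$. Delete these edges from $\cG$, as well as all edges on short basic cycles. The remaining set $\cN$ satisfies part 1, and $\E\,|\cS\setminus\cN|=O(Kn/L^4)$.

Let $P_i$ be the orthogonal projection of $\C^k$ onto $x_i^\perp$, and let $P$ be the block diagonal matrix with blocks $P_i/|x_i|^2$. We claim that, in the trace norm,
\begin{equation}\label{tracenorm}
\E\,\|Q(\cN)-KP\|_1\;=\;O(Kn/L^4).
\end{equation}
We may replace $\cN$ by $\cG$. Let $B(\cG)$ be the block diagonal matrix whose $i$th block is the conditional expectation of the $(i,i)$ block of $Q(\cG)$ given $x_i$. Define $B(\cS)$ in the same way.

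Expand the expected squared Hilbert--Schmidt norm of $Q(\cG)-B(\cG)$ as a sum over pairs of edges $a,b$. An off-diagonal block involves only pairs with $|a\cap b|\ge2$. In the $i$th diagonal block, the pairs with $a\cap b=\{i\}$ have conditional covariance zero. For any other pair the covariance is at most the expected inner product, since the means are positive semidefinite. So the sum is at most $C$ times the expected number of good pairs with $|a\cap b|\ge2$. By (\ref{counts}) and (\ref{cycles}) this is $O(Kn)$. The Cauchy--Schwarz inequality gives
$$
\E\,\|Q(\cG)-B(\cG)\|_1\;=\;O(\sqrt K\,n)\;=\;O(Kn/L^4).
$$
By (\ref{counts}), the same bound holds for $\E\,\|B(\cS)-B(\cG)\|_1$.

By symmetry, the $i$th block of $B(\cS)$ has the form $M(\alpha P_i+\beta(1-P_i))$. Here $\beta=O(\eps^4)$, because $|\ell(x_i)|\le\eps$ on a small edge. Taking the trace and using (\ref{prob}), we find that $d\alpha+\beta=d\eps^2/|x_i|^2+O(\eps^3)$. Thus $\|B(\cS)-KP\|_1=O(Kn\eps)$, and (\ref{tracenorm}) is proved.

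By Markov's inequality, $\|Q(\cN)-KP\|_1\le CKn/L^4$ with probability at least $1/2$. In that case $Q(\cN)-KP$ has at most $Cn/L^3\le s$ eigenvalues of modulus greater than $K/L$. The matrix $KP$ has $dn$ eigenvalues $\ge K(1-1/L)$. Part 2 now follows from Weyl's inequalities.
\end{proof}

\begin{rem}
The estimate (\ref{cycles}) breaks down for $k=2$. If $x_1$ is close to $x_2$ and $x_2$ is close to $x_3$ in $\PP^1$, then $x_1$ is close to $x_3$. So the small edges form many triangles.
\end{rem}

\section{Volume and Degree}

For a set $I$ of edges, let $J_I(x)$ be the matrix with rows $v_a$, $a\in I$, and let $G_I=J_IJ_I^*$. In order to pass from small minors to vanishing minors we need $G_I$ to be well conditioned. The following weak form of restricted invertibility \cite{BT} is sufficient.

\begin{lemma}\label{prune}
Let $G$ be a positive definite matrix of size greater than $2s$ with $\tr G^{-1}\le t$. One can delete $2s$ indices so that the remaining principal submatrix $G'$ satisfies $\|G'^{-1}\|\le t/s^{2/3}$.
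\end{lemma}

\begin{proof}
Put $A=G^{-1}$. Deleting the index $i$ replaces $A$ by $A'=A-Ae_ie_i^*A/A_{ii}$, up to a zero row and column. Since $0\le A'\le A$, no $\tr A^p$ increases. Moreover,
$$
\tr A-\tr A'=\frac{(A^2)_{ii}}{A_{ii}},\qquad
\tr A^2-\tr A'^2=\frac{2(A^3)_{ii}}{A_{ii}}-\frac{((A^2)_{ii})^2}{(A_{ii})^2}\ \ge\ \frac{(A^3)_{ii}}{A_{ii}},
$$
where the last step is Cauchy--Schwarz. So, for $p=1$ and for $p=2$, some deletion lowers $\tr A^p$ by at least $\tr A^{p+1}/\tr A\ge\tr A^{p+1}/t$. After $s$ such deletions with $p=1$ we have $\tr A^2\le t^2/s$. After $s$ more with $p=2$ we have $\tr A^3\le t^3/s^2$.
\end{proof}

Let $m=dn-4s$. Let $\mathcal I$ be the family of all sets of $m$ edges that satisfy part 1 of Proposition~\ref{random}. For $I\in\mathcal I$, let $\Omega_I$ be the set of all $x\in\Sigma^n$ at which every edge of $I$ is good and all eigenvalues of $G_I$ are at least $n^{-2/5}$.

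\begin{lemma}\label{integral}
We have $\ \displaystyle\sum_{I\in\mathcal I}\int_{\Omega_I}\det G_I\,dx\ \ge\ \vol(\Sigma)^n\,K^m\,e^{-O(n/L)}$.
\end{lemma}

\begin{proof}
Let $x$ and $\cN$ be as in Proposition~\ref{random}. Then $|\cN|\le K^2n$. Let $\sigma_j$ be the $j$th elementary symmetric function of the eigenvalues of $Q(\cN)$. By the Cauchy--Binet formula, $\sigma_j$ is the sum of $\det G_H$ over all $j$-subsets $H$ of $\cN$. Take $j=dn-2s$. Any $j-1$ eigenvalues omit at least $s$ of those in part 2 of the proposition. Therefore
$$
\sigma_j\ge K^je^{-O(n/L)}\qquad\hbox{and}\qquad
j\,\sigma_j\ \ge\ \tfrac12 sK\,\sigma_{j-1}\ \ge\ j\,\sigma_{j-1}.
$$
We next average the trace of the inverse, as is done in volume sampling \cite{AB}. Summing over the $j$-subsets with $G_H$ invertible, we get
$$
\sum_H\det G_H\cdot\tr G_H^{-1}\;=\;\sum_H\sum_{a\in H}\det G_{H\setminus\{a\}}\;\le\;|\cN|\,\sigma_{j-1}\;\le\;K^2n\,\sigma_j .
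$$
So the sets $H$ with $\tr G_H^{-1}\le2K^2n$ contribute at least half of $\sigma_j$.

By Lemma~\ref{prune}, each such $H$ has an $m$-subset $I$ with $\|G_I^{-1}\|\le n^{1/3+o(1)}$. Thus $I\in\mathcal I$ and $x\in\Omega_I$. We have $\det G_H\le C^{s}\det G_I$, because the rows $v_a$ are bounded. Each $I$ arises from at most $n^{2ks}$ sets $H$. Hence the sum of $\det G_I(x)$ over all $I$ with $x\in\Omega_I$ is at least $K^me^{-O(n/L)}$. This holds on at least half of $\Sigma^n$, and the lemma follows by integration.
\end{proof}

We now compare these integrals with degrees. Counting solutions by the coarea formula is a standard device; see for instance \cite{SS}. Here the formula controls only an average fiber, and we have to move that fiber to the special fiber over the origin.

\begin{lemma}\label{flow}
Let $I\in\mathcal I$, and let $D_I$ be the sum of $\deg W$ over the sparse strata $(I,W)$. Then
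$$
\int_{\Omega_I}\det G_I\,dx\ \le\ \pi^{kn}\,L^{-n}\,\eps^{2m}\,e^{O(n/L)}\cdot D_I .
$$
\end{lemma}

\begin{proof}
The map $F=(\Delta_a)_{a\in I}:\C^{kn}\to\C^m$ has real normal Jacobian $\det G_I$. It sends $\Omega_I$ into the polydisc of radius $\eps$. By the coarea formula,
\begin{equation}\label{coarea}
\int_{\Omega_I}\det G_I\,dx\ \le\ (\pi\eps^2)^m\cdot\sup_t\,\vol\bigl(\Omega_I\cap F^{-1}(t)\bigr).
\end{equation}
Fix $t$ in that polydisc. Since $d\ge2$, we have $|t|\le\eps\sqrt m\le n^{-1/2+o(1)}$.

Write $J=J_I$. Each node lies in at most $K^2$ edges. Estimating the Hilbert--Schmidt norm, we get $\|J(x)-J(y)\|\le CK|x-y|$ whenever all $x_i$ and $y_i$ have length at most $2$. Let $U$ be the open $n^{-1/4}$-neighborhood of $\Omega_I$. The least singular value of $J$ is at least $n^{-1/5}$ on $\Omega_I$, and so it is at least $\frac12n^{-1/5}$ on $U$. Put $J^+=J^*G_I^{-1}$, and consider the smooth vector field $\xi=-J^+t$ on $U$. From
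$$
dJ^+\;=\;-J^+(dJ)J^+\,+\,(1-J^+J)(dJ)^*G_I^{-1}
$$
we obtain
$$
|\xi|\le n^{-3/10+o(1)}\qquad\hbox{and}\qquad \|d\xi\|\le n^{-1/10+o(1)}\le1/L .
$$
The trajectories that start in $\Omega_I$ therefore stay in $U$ up to time one. Since $dF(\xi)=-t$, the time-one map sends $\Omega_I\cap F^{-1}(t)$ injectively into $U\cap F^{-1}(0)$. It multiplies lengths by at least $e^{-1/L}$, and hence volumes by at least $e^{-2kn/L}$.

On $U$ the matrix $J$ has full rank, and $|\ell_{a,i}|\ge\eta/2$ for $i\in a\in I$. So $U\cap F^{-1}(0)$ lies in the union of the cones over those $W$ for which $(I,W)$ is sparse. On $U$, each $|y_i|^2$ is confined to a fixed interval of length $1/L+O(n^{-1/4})$ inside $(0,2)$. The corresponding part of the cone over $W$ is fibered over $W$ by products of $n$ annuli. Orthogonally to the fibers, its metric is at most twice the Fubini--Study metric. By Wirtinger's theorem, $W$ has Fubini--Study volume $\pi^r\sum_\alpha\deg_\alpha W/\alpha!\le\pi^r\deg W$, where $r=dn-m=4s$. Consequently
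$$
\vol\bigl(U\cap F^{-1}(0)\bigr)\ \le\ \bigl(\pi/L+O(n^{-1/4})\bigr)^n\,(2\pi)^r\,D_I .
$$
Insert this into (\ref{coarea}), and use $m+n+r=kn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the lower bound remains. We have
$$
\vol(\Sigma)\;=\;\frac{\pi^k}{k!}\bigl((1+1/L)^k-1\bigr)\;\ge\;\frac{\pi^k}{d!\,L}.
$$
Lemmas~\ref{integral} and~\ref{flow}, together with $K/\eps^2=M$, give
$$
S^{\rm sp}(n,dn-4s)\ \ge\ \frac{M^m}{(d!)^n}\,e^{-O(n/L)}\ \ge\ \Bigl(\frac{n^{d^2}}{(d!)^k}\Bigr)^{n}e^{-O(n/L)} .
$$
By Proposition~\ref{cleaning}, the same bound holds for $S^{\rm cl}(n,dn-5s)$. By Proposition~\ref{cleanbound}, it holds for $\mu(k,N)$ whenever $N\ge n+5ds+k+1$. Given a large $N$, take the largest such $n$. Then $N-n=O(N/\log^2N)$, so replacing $n$ by $N$ changes the logarithm of the bound by $O(N/\log N)$.
\end{proof}

\section{Soft Limits and Betti Numbers}

A general fiber of the forgetful map $X(k,j+1)\to X(k,j)$ is the complement of $\binom jd$ hyperplanes in $\PP^d$. Let $\beta_j$ be its ML degree. A regular soft limit produces $\beta_j$ solutions on $X(k,j+1)$ from each solution on $X(k,j)$; see \cite{CUZ,ABF}. The numbers in the last row of the table in the Introduction are the products $\mu^{\rm reg}(k,n)=\beta_{k+1}\cdots\beta_{n-1}$.

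\begin{cor}
For fixed $k\ge3$ we have $\,\mu^{\rm reg}(k,n)/\mu(k,n)\le e^{-d^2n+O(n/\log n)}$.
\end{cor}

\begin{proof}
The ML degree of $N$ linear polynomials in $d$ unknowns is at most $\binom{N-1}{d}$, by \cite[Theorem 1]{CHKS}. Hence $\beta_j\le j^{d^2}/(d!)^k$. Apply Stirling's formula to the product, and compare with Theorem~\ref{main}.
\end{proof}

Our last result says that the cancellation in the Euler characteristic of $X(k,n)$ costs only a subexponential factor.

\begin{cor}
For fixed $k\ge3$, the sum of the Betti numbers of $X(k,n)$ is also given by the right hand side of (\ref{mainformula}).
\end{cor}

\begin{proof}
The sum is at least $|\chi(X(k,n))|=\mu(k,n)$. For the upper bound, intersect $X(k,n)$ with a general flag of affine subspaces, and let $X_j$ be the section of dimension $j$. By \cite[Theorem 1]{DP}, the hypersurface complement $X_j$ is obtained from $X_{j-1}$, up to homotopy, by attaching cells of dimension $j$. Their number is $|\chi(X_j)-\chi(X_{j-1})|$. So the sum of the Betti numbers is at most $2\sum_j|\chi(X_j)|$. Each $X_j$ is smooth and very affine, and $|\chi(X_j)|$ is its ML degree \cite{Huh}. The proof of Proposition~\ref{upper} bounds this number as well: one replaces the partial derivatives by $j$ directional derivatives and by the linear equations of the subspace. There are at most $dn$ values of $j$, and the claim follows.
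\end{proof}

\end{document}
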